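# Global stability analysis in a Kuramoto model with time delay and generally distributed shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the continuum Kuramoto model with time delay and distributed shear, for general distributions and arbitrary initial densities. A resolvent formula for the order parameter gives nonlinear stability of the incoherent state, both for a fixed delay and under a sharp delay-independent condition. For Lorentzian shear the latter condition is also the global threshold. For a class of shear densities $\nu$ containing the Gaussian, $\pi\nu(0)<1$ forces a gap: the order parameter either tends to zero or has upper limit at least $\sqrt{1-\pi^2\nu(0)^2}$. Whether the second alternative occurs for wide distributions is decided by the tails. A wide distribution with Lorentzian or heavier tails prevents synchronization for every coupling strength, delay, frequency density and initial density. With lighter tails, no width is sufficient.

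**Keywords:** Kuramoto model; delay; shear; global stability; bistability

## 1. Introduction

The Kuramoto model [1] describes the synchronization of many weakly coupled oscillators. Without shear and delay, nonlinear stability of its incoherent state was proved in [2,3], and Dietert [2] also obtained a global estimate by an energy method.

Shear is the dependence of an oscillator's frequency on its amplitude. Montbrió and Pazó [4] let it vary over the population with a density $\nu$; see also [5,6]. For centered unimodal $\nu$ they found that the linear instability of incoherence disappears when $\pi\nu(0)<1$. In the Lorentzian case their reduced equation then has no coherent state, but for Gaussian shear they observed synchronization coexisting with incoherence. They suggested that heavy tails may destroy the synchronized state beyond some width.

Time delay also changes the transition to synchrony [7]. For non-Lorentzian frequencies and no shear, amplitude equations are derived in [8], and a linear stability theorem is proved in [9]. Niu, Zhang and Wei [10] combined delay and shear in the system

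$$
\dot\theta_j=\omega_j+Kq_j+\frac KN\sum_{k=1}^N\big[\sin(\theta_k(t-\tau)-\theta_j(t))-q_j\cos(\theta_k(t-\tau)-\theta_j(t))\big],\tag{1}
$$

with frequencies $\omega_j$, shears $q_j$, coupling $K>0$ and delay $\tau\ge0$. Their main theorem gives the local stability of incoherence and its Hopf bifurcations. It concerns Lorentzian frequencies and shears, on the Ott–Antonsen manifold [11].

We remove both restrictions from the stability theory and then pass from local to global statements. For the continuum limit of (1) we obtain the following.

- The stability windows of [10] are windows of nonlinear stability for the full equation, and the same principle holds for general distributions (Theorem 1).
- If $\pi\nu(0)<1$, every solution that does not decay keeps returning to an explicit level of coherence (Theorem 2).
- The delay-independent condition of [10] implies global stability, and its analogue holds for all centered Lorentzian mixtures (Theorem 3).
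- Nearly complete synchrony persists if $\pi q^2\nu(q)$ has a limit below $1$. For positive continuous $\nu$, it is impossible if the limit is above $1$ (Theorem 4).
- For Gaussian scale mixtures and related densities, if $q^2\nu(q)$ has a limit in $[0,\infty]$, large width excludes all synchronization exactly when that limit is positive (Theorem 5, the main result).

The last statement proves the suggestion of [4] for this class, with arbitrary delay. We know of no earlier nonlinear stability theorem for non-Lorentzian distributed shear.

Section 2 reduces the continuity equation to a family of Riccati equations. Section 3 treats the stability of incoherence, and Section 4 contains the global results. Examples follow in Section 5. Two longer calculations are placed in the Appendix.

## 2. Reduction of the continuity equation

As $N\to\infty$, the density $f(\theta,\omega,q,t)$ and the order parameter $r(t)=\int e^{i\theta}f$ obey

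$$
\partial_tf+\partial_\theta\Big\{\Big[\omega+Kq+K\,\mathrm{Im}\big((1-iq)h(t)e^{-i\theta}\big)\Big]f\Big\}=0,\qquad h(t)=r(t-\tau).\tag{2}
$$

Frequency and shear are independent, with joint density $p=g(\omega)\nu(q)$. Here $g$ is any probability density, and $\nu$ is a probability density of bounded variation.

Let $P_y(x)=y/[\pi(x^2+y^2)]$. We write $g=g_0*P_\delta$, where $g_0$ is a probability measure and $\delta\ge0$. The choice $\delta=0$, $g_0=g$ is always allowed.

The data are a density $f_0\ge0$ with $\int f_0\,d\theta=p$, and a continuous history $r$ on $[-\tau,0]$ with $|r|\le1$ and $r(0)=\int e^{i\theta}f_0$.

The scaling $(t,\tau,\omega,\delta)\mapsto(Kt,K\tau,\omega/K,\delta/K)$ removes $K$. **We set $K=1$ in all lemmas and derivations, and restore it in the theorems.**

Along characteristics, $z=e^{i\theta}$ satisfies

$$
\dot z=i(\omega+q)z+\tfrac12\big[(1-iq)h-(1+iq)\bar hz^2\big].\tag{3}
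$$

Let $Z(t,s;z,\omega,q)$ be the flow of (3) from time $s$ to time $t$. A solution of (2) means a continuous function $r$ such that

$$
r(t)=\int Z(t,0;e^{i\theta},\omega,q)\,f_0\,d\theta\,d\omega\,dq,\qquad t\ge0.
$$

All solutions have the common modulus of continuity

$$
|r(t)-r(t')|\le\iint\min\{2,(1+|\omega|+2|q|)|t-t'|\}\,p\,d\omega\,dq,\qquad t,t'\ge0.\tag{4}
$$

Solutions exist by the method of steps if $\tau>0$, and by (4) and Schauder's theorem if $\tau=0$. Our results apply to every solution.

The response of a population that is incoherent at time $s$ is

$$
\rho_s[h](t)=\iint Z(t,s;0,\omega,q)\,p\,d\omega\,dq .
$$

The next two lemmas compare $r$ with this response. They build on the Möbius structure of the flow [12], the continuation to complex $\omega$ and $q$ [4,11], and contraction arguments for the Ott–Antonsen manifold [13–15].

**Lemma 1.** Let $|h|\le R\le1$ and $\mathrm{Im}\,\omega,\mathrm{Im}\,q\ge0$. Then $Z(t,s;\cdot)$ is a Möbius map of the closed unit disc into itself, holomorphic in $\omega$ and $q$. Its image has diameter at most $2e^{-\mu(t-s)}$, where

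$$
\mu=\mathrm{Im}\,\omega+\sqrt{1-R^2}\,\mathrm{Im}\,q .
$$

*Proof.* For $u=1-|z|^2$, equation (3) gives

$$
\dot u=-u\,\mathrm{Re}[(1+iq)\bar hz]+2\,\mathrm{Im}(\omega+q)|z|^2-2\,\mathrm{Im}\,q\;\mathrm{Re}(\bar hz).
$$

Since $2|z|^2-2\mathrm{Re}(\bar hz)\ge-u$, the open disc is invariant, and so is its closure. Riccati flows are Möbius maps and depend holomorphically on parameters. Moreover,

$$
\frac d{dt}\log\frac{|\partial_zZ|}{1-|Z|^2}
=-\frac{\mathrm{Im}(\omega+q)(1+|Z|^2)-2\,\mathrm{Im}\,q\;\mathrm{Re}(\bar hZ)}{1-|Z|^2}\le-\mu,
$$

because $1+x^2-2Rx\ge\sqrt{1-R^2}\,(1-x^2)$. Hence $(1-|z|^2)|\partial_zZ|\le e^{-\mu(t-s)}$. At the preimage of the center of the image disc, the left side equals the radius of that disc. ∎

**Lemma 2.** Every solution has the following properties.

(a) $|r-\rho_0[h]|\le\|f_0-p/2\pi\|_{L^1}$, and $r(t)-\rho_0[h](t)\to0$ as $t\to\infty$.

(b) If $0\le s<t$ and $|h|\le R<1$ on $[s,t]$, then $|\rho_0[h](t)-\rho_s[h](t)|\le C_R/(t-s)$, where $C_R=2\,\mathrm{Var}(\nu)/\sqrt{1-R^2}$ and $\mathrm{Var}$ denotes total variation.

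*Proof.* Suppose that $F$ is holomorphic in the upper half-plane, continuous on its closure, and $|F(x)|\le2e^{-l\,\mathrm{Im}\,x}$. Its primitive $-\int_x^{x+i\infty}F$ is bounded by $2/l$. Integration by parts gives

$$
\Big|\int_{\mathbb R}\varphi F\Big|\le 2\,\mathrm{Var}(\varphi)/l\tag{5}
$$

for integrable $\varphi$ of bounded variation.

The bound in (a) follows from the mean value property of $Z$ in $z$. For the limit, take $F(\omega)=Z(t,0;e^{i\theta},\omega,q)-Z(t,0;0,\omega,q)$ and $l=t$. By (5) and density, $\int\varphi F\to0$ for every $\varphi\in L^1$. Choose $\varphi=f_0(\theta,\cdot,q)$ and use dominated convergence in $(\theta,q)$.

For (b), apply (5) in the variable $q$ with $\varphi=\nu$, $l=\sqrt{1-R^2}(t-s)$ and

$$
F(q)=Z(t,s;Z(s,0;0,\omega,q),\omega,q)-Z(t,s;0,\omega,q).\qquad∎
$$

## 3. Stability analysis of the incoherent state

We call incoherence *asymptotically stable* if, for each $R'>0$, all data with $\|f_0-p/2\pi\|_{L^1}+\max_{[-\tau,0]}|r|$ small enough give $|r(t)|<R'$ for all $t$ and $r(t)\to0$. It is *globally asymptotically stable* if, in addition, $r(t)\to0$ for all data.

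Define

$$
\Phi(\zeta)=\int\frac{q+i}{q-\zeta}\,\nu(q)\,dq\quad(\mathrm{Im}\,\zeta<0),\qquad
\Gamma(y)=\sup_{\mathrm{Im}\,\zeta<-y}|\Phi(\zeta)|\quad(y\ge0).
$$

With $K$ restored, linearization at incoherence gives the characteristic equation

$$
1=\frac{e^{-\lambda\tau}}2\int g(\omega)\,\Phi\Big(-\frac{\omega+i\lambda}K\Big)\,d\omega.\tag{6}
$$

Put $\hat\nu(\sigma)=\int e^{i\sigma q}\nu\,dq$. Writing $(q-\zeta)^{-1}=-i\int_0^\infty e^{i(q-\zeta)\sigma}d\sigma$, we obtain

$$
\Phi(\zeta)=1+(1-i\zeta)\int_0^\infty e^{-i\zeta\sigma}\hat\nu\,d\sigma=\int_0^\infty e^{-i\zeta\sigma}(\hat\nu\,d\sigma-d\hat\nu).\tag{7}
$$

The second form is valid under either of the following assumptions.

**(H1)** $\hat\nu$ is locally absolutely continuous, and $k=\hat\nu-\hat\nu'$ belongs to $L^1(0,\infty)$.

**(H2)** $\nu$ is even and continuous at $0$, and both $\nu$ and $\hat\nu$ are nonincreasing on $[0,\infty)$.

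Every bounded scale mixture of centered Gaussians satisfies both. Under (H1), $\Phi$ is continuous up to the real axis and vanishes at infinity. Under (H2), the measure in (7) is positive, so

$$
\Gamma(y)=\Phi(-iy)=1+(1-y)\pi\int P_y\,\nu\,dq\quad(y>0),\qquad\Gamma(0)=1+\pi\nu(0).\tag{8}
$$

The central estimate of the paper is proved in Appendix A.

**Lemma 3.** Let $h$ be continuous on $[s,t_1]$ with $|h|\le R<1$, and zero elsewhere. Norms are taken in $L^2(s,t_1)$.

(a) We have
$$
\|\rho_s[h]\|\le\frac{\Gamma(\delta/(1+R))}{1+\sqrt{1-R^2}}\,\|h\|.
$$

(b) Under (H1), let $\mathcal L_0$ be convolution with $\frac12k\hat g\,1_{(0,\infty)}$. Then $\|\rho_s[h]-\mathcal L_0h\|\le b(R)\|h\|$, where $b(R)$ is independent of $s,t_1,h$ and tends to $0$ as $R\to0$.

We turn these bounds into stability by a small-gain argument in the sense of Zames [16], combined with compactness. Let $T_\tau x=x(\cdot-\tau)$.

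**Lemma 4.** Let $0<R<1$, and let $\mathcal L$ be convolution with a kernel in $L^1(0,\infty)$, possibly zero. Suppose that $I-\mathcal LT_\tau$ has a causal inverse of norm at most $M$ on $L^2(\mathbb R)$. Suppose also that $\|\rho_s[h]-\mathcal Lh\|\le b\|h\|$ for all $h$ as in Lemma 3, with $Mb<1$.

Then incoherence is asymptotically stable, and $\limsup|r|<R$ implies $r\to0$.

*Proof.* We first show that a continuous function $r$ on $(-\infty,0]$ must vanish if $|r|\le R$ and

$$
|r(t)-\rho_s[T_\tau r](t)|\le C_R/(t-s)\qquad\text{for all }s<t\le0.\tag{9}
$$

Put $x=r1_{(s,0)}$ and $h_s=(T_\tau r)1_{(s,0)}$, and use norms in $L^2(-\infty,0)$. Then $\|h_s-T_\tau x\|\le\sqrt\tau$, and

$$
x-\mathcal LT_\tau x=(x-\rho_s[h_s])+(\rho_s[h_s]-\mathcal Lh_s)+\mathcal L(h_s-T_\tau x).
$$

The first term is bounded on $(s,0)$ by $\min\{2,C_R/(t-s)\}$, which is square integrable. Causality therefore gives $\|x\|\le M(C+b\|x\|)$, with $C$ independent of $s$. Thus $r\in L^2(-\infty,0)$.

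As $s\to-\infty$, we have $\rho_s[h_s]\to r$ and $\mathcal Lh_s\to\mathcal LT_\tau r$ pointwise. Fatou's lemma gives $\|r-\mathcal LT_\tau r\|\le b\|r\|$. Hence $\|r\|\le Mb\|r\|$, and $r=0$.

Now let $r$ be a solution with $\limsup|r|<R$, and let $t_n\to\infty$. By (4), a subsequence of $r(t_n+\cdot)$ converges locally uniformly. Lemma 2 shows that the limit satisfies (9), so it vanishes on $(-\infty,0]$. Therefore $r\to0$.

Finally, fix $R'<R$. Suppose that solutions $r_n$, with data of size $\varepsilon_n\to0$, first reach $|r_n|=R'$ at times $t_n$. If $t_n\to\infty$ along a subsequence, Lemma 2 again produces a limit satisfying (9). This limit has $|r(0)|=R'$, which is impossible.

If $t_n$ is bounded, use the decomposition above on $(0,t_n)$. Both $|r_n-\rho_0|$ and the history are at most $\varepsilon_n$, so $\|r_n\|_{L^2(0,t_n)}=O(\varepsilon_n)$. This contradicts (4), since $|r_n(0)|\le\varepsilon_n$ and $|r_n(t_n)|=R'$. ∎

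The Paley–Wiener theorem [17, Ch. 2, Thm. 4.1] states that a kernel in $L^1(0,\infty)$ has an integrable resolvent exactly when its Laplace transform omits the value $1$ in $\mathrm{Re}\,\lambda\ge0$. For $\mathcal L_0T_\tau$, this transform is the right side of (6). Lemmas 3(b) and 4, with $R$ small, give our first result.

**Theorem 1.** Assume (H1) and fix $K,\tau,g$. If (6) has no root with $\mathrm{Re}\,\lambda\ge0$, then incoherence is asymptotically stable for (2).

For statements uniform in $\tau$, we use Lemma 3(a) and Lemma 4 with $\mathcal L=0$ and $M=1$. Two further calculations show that the resulting condition is sharp.

First, $\Gamma$ is left-continuous at every $y>0$ where it is finite. Write $\Phi=1+(\zeta+i)J$ with $J=\int\nu\,(q-\zeta)^{-1}dq$. On the line $\mathrm{Im}\,\zeta=-y$ we have $|\mathrm{Im}\,J|=y\int\nu|q-\zeta|^{-2}dq$, and hence

$$
\int\frac{|q+i|\,\nu}{|q-\zeta|^2}\,dq\le\frac{\Gamma(y)+2}{y}.
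$$

It follows that $|\Phi'|\le4(\Gamma(y)+2)/y$ in the strip $-y\le\mathrm{Im}\,\zeta\le-y/2$, which proves the claim.

Second, we construct coherent states by self-consistency. Take $h\equiv R$, real $q$, and $\omega=w$ with $\mathrm{Im}\,w>0$. By Lemma 1, equation (3) has a unique equilibrium $\alpha(w,q)$ in the closed disc. By uniqueness it is continuous in $(w,q)$. It lies in the open disc, because $\dot u>0$ on the circle, and it solves

$$
(w+q)\alpha=\tfrac R2\big[(q+i)+(q-i)\alpha^2\big].
$$

In particular $|\alpha|\le R|q+i|/|w+q|$. Put $\Psi(w)=\int\alpha\nu\,dq$. Dominated convergence gives

$$
\Psi(w)\to0\quad(|w|\to\infty),\qquad \Psi(w)/R\to\tfrac12\Phi(-w)\quad(R\to0).\tag{10}
$$

Let $g=P_\delta(\cdot-\omega_0)$ and $w=\omega_0-\Omega+i\delta$, and suppose that $\Psi(w)=Re^{i\Omega\tau}$. Take for $f_0$ the product of $p$ and the Poisson kernel in $\theta$ with mean $\alpha(w,q)$. Poisson's formula in $\theta$ and $\omega$ shows that $r(t)=\Psi(w)e^{i\Omega t}$ is a solution.

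Suppose that $\Gamma(\delta)>2$. Since $\Phi$ grows at most linearly in $\mathrm{Im}\,\zeta\le-\delta$, the Phragmén–Lindelöf principle gives a point of the line $\mathrm{Im}\,w=\delta$ where $|\Phi(-w)|>2$. By (10), for small $R$ this line contains two points with $|\Psi|=R$. At one of them $\Omega\ne0$, and we can choose $\tau>0$ with $e^{i\Omega\tau}=\Psi/R$.

Suppose instead that (H2) holds and $\pi\nu(0)>1$. Then $\Psi(iy)$ is real, because $\alpha(iy,-q)=\overline{\alpha(iy,q)}$. By (8) and (10), for small $R$ there is $y>0$ with $\Psi(iy)=R$. We may then take $\delta=y$, $\omega_0=\Omega=0$ and any $\tau$.

Together with (8), these calculations prove the following.

**Theorem 2.**

1. Suppose that $R\in(0,1)$ satisfies
$$
\Gamma\Big(\frac{\delta}{K(1+R)}\Big)<1+\sqrt{1-R^2}.
$$
Then, for every $\tau\ge0$, incoherence is asymptotically stable, and every solution satisfies $r\to0$ or $\limsup|r|\ge R$. Such an $R$ exists whenever $\Gamma(\delta/K)<2$.

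2. If $g$ is Lorentzian of width $\delta$ and $\Gamma(\delta/K)>2$, then for every small $R>0$ there are a delay and a solution with $|r|\equiv R$.

3. Assume (H2).

   (a) If $\pi\nu(0)<1$, then for all $K,\tau,g$ incoherence is asymptotically stable, and every solution satisfies
   $$
   r(t)\to0\qquad\text{or}\qquad\limsup_{t\to\infty}|r(t)|\ge\sqrt{1-\pi^2\nu(0)^2}.\tag{11}
   $$

   (b) If $\pi\nu(0)>1$, then for all $K,\tau$ and every small $R>0$ there are a centered Lorentzian $g$ and a solution with $r\equiv R$.

**Remark 1.** With delay, unimodality alone is not enough for part 3(a). For the uniform density on $[-B,B]$, the function $\Phi$ has logarithmic singularities at $\pm B$, so $\Gamma(0)=\infty$. By part 2, weak coherent states exist for suitable $g$ and $\tau$, however large $B$ is.

## 4. Global stability and the tails of the shear distribution

To exclude the second alternative in (11), we need upper bounds on $\bar R=\limsup|r|$. By Lemma 2(a), $\bar R=\limsup|\rho_0[h]|$.

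For $\mathrm{Im}\,\omega,\mathrm{Im}\,q\ge0$, use $\overline{1+iq}=(1-iq)-2\,\mathrm{Im}\,q$ in (3). This gives

$$
\frac12\frac d{dt}|z|^2\le-\mathrm{Im}(\omega+q)|z|^2+\frac{|h||z|}2\Big[|q+i|(1-|z|^2)+2\,\mathrm{Im}\,q\,|z|^2\Big].\tag{12}
$$

**Lemma 5.** Every solution has $\bar R<1$.

*Proof.* Choose $Q$ with $\int_{-Q}^Q\nu>0$, and put $y=|Q+i|$. For real $q$ with $|q|\le Q$, inequality (12) gives $|Z(t,0;0,iy,q)|\le\frac12$.

The holomorphic functions $F$ on the upper half-plane with $|F|\le1$ and $|F(iy)|\le\frac12$ form a weak-\* compact subset of $L^\infty(\mathbb R)$. Hence $|\int gF|$ attains a maximum $m$ on this set.

If $m=1$, a maximizer equals a unimodular constant on a boundary set of positive measure. By the Riesz uniqueness theorem it is that constant, contrary to $|F(iy)|\le\frac12$. Thus $m<1$, and $|\rho_0[h]|\le1-(1-m)\int_{-Q}^Q\nu<1$. ∎

For $\mathrm{Im}(\omega+q)>0$, put

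$$
\ell=\frac{|q+i|}{2\,\mathrm{Im}(\omega+q)},\qquad \xi=\limsup_{t\to\infty}|Z(t,0;0,\omega,q)|.
$$

There are times $t_n\to\infty$ at which $|Z|^2\to\xi^2$ and $\frac d{dt}|Z|^2\to0$. Evaluating (12) there and using $\mathrm{Im}\,q\le\mathrm{Im}(\omega+q)$, we obtain

$$
\xi-\bar R\le\bar R(\ell-1)(1-\xi^2).\tag{13}
$$

This also holds trivially if $\xi=0$. It implies

$$
\xi-\bar R\le\bar R(\ell-1)(1-\bar R^2).\tag{14}
$$

Indeed, if $\ell<1$, then (13) forces $\xi\le\bar R$, and (14) follows. If $\ell\ge1$, then (14) is trivial for $\xi\le\bar R$ and follows from (13) for $\xi>\bar R$.

Now let $\nu=\int P_\gamma(\cdot-q_0)\,m(d\gamma)$, where the probability measure $m$ is a point mass or $q_0=0$. By residues, and by (8) in the second case,

$$
\Gamma(y)=\int\frac{\sqrt{(1+\gamma)^2+q_0^2}}{\gamma+y}\,m(d\gamma).\tag{15}
$$

Poisson's formula gives

$$
\rho_0[h]=\iint Z(t,0;0,\omega+i\delta,q_0+i\gamma)\,g_0(d\omega)\,m(d\gamma),
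$$

and the corresponding average of $\ell$ is $\Gamma(\delta)/2$. Fatou's lemma and (14) yield

$$
0\le\bar R(1-\bar R^2)\big(\tfrac12\Gamma(\delta)-1\big).
$$

If $\Gamma(\delta)<2$, Lemma 5 forces $\bar R=0$. Combining this with Theorem 2, we have:

**Theorem 3.** Let $\nu$ be a Lorentzian density or a bounded scale mixture of centered Lorentzians. If $\Gamma(\delta/K)<2$, with $\Gamma$ given by (15), then incoherence is globally asymptotically stable for every $\tau\ge0$. By Theorem 2(2), the constant $2$ cannot be increased.

Next suppose only that $\nu\ge cP_y$ with $cy>1$, so that $c\le1<y$. Splitting off $cP_y$ from $\nu$ gives

$$
|\rho_0[h]|\le1-c+c\int g(\omega)\,|Z(t,0;0,\omega,iy)|\,d\omega .
$$

Put $\eta=1-\bar R$, which is positive by Lemma 5. By Fatou's lemma there is a real $\omega$ for which $d=1-\xi$, evaluated at $(\omega,iy)$, satisfies $cd\le\eta$. Here $\ell=(1+y)/2y$, so (13) gives

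$$
(1-c)d\ \ge\ d-\eta\ \ge\ (1-\eta)\frac{y-1}{2y}\,d\,(2-d).
$$

In particular $d\ge\eta>0$. Dividing by $d$ and using $d\le\eta/c$, we find

$$
1-c\ge\frac{y-1}y(1-\eta)\Big(1-\frac\eta{2c}\Big)\ge\frac{y-1}y\Big(1-\frac{2c+1}{2c}\,\eta\Big).
$$

This proves the first part of the next theorem. The second part is proved in Appendix B.

**Theorem 4.**

1. If $\nu\ge cP_y$ with $cy>1$, then for all $K,\tau,g$ and all data,
$$
\limsup_{t\to\infty}|r(t)|\le1-\frac{2c(cy-1)}{(2c+1)(y-1)}.
$$

2. Suppose that $\limsup_{|q|\to\infty}\pi q^2\nu(q)<1$. For all $K>0$, $\tau\ge0$ and $E>0$ there is $\varepsilon>0$ with the following property. If $f_0$ gives mass at least $1-\varepsilon$ to $\{|\theta|\le\varepsilon,\ |\omega|\le\varepsilon\}$ and $|r-1|\le\varepsilon$ on $[-\tau,0]$, then $|r(t)|\ge1-E$ for all $t\ge0$.

**Remark 2.** The tail constant $1$ is sharp. Suppose that $\nu$ is positive and continuous, and that $\liminf\pi q^2\nu(q)>\kappa>1$. Then $\nu\ge(\kappa/y)P_y$ for large $y$, so part 1 applies.

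We now combine the two gaps. Let $\nu$ satisfy (H2), and put $\nu_B(q)=B^{-1}\nu(q/B)$. If $\liminf q^2\nu(q)>0$, monotonicity gives $\nu\ge cP_1$ for some $c>0$, and so $\nu_B\ge cP_B$. Take

$$
B>B_0=c^{-1}\max\{2,\sqrt3\,\pi\nu(0)\}.
$$

Theorem 4(1) gives $\bar R\le1-c^2/3$. The second alternative in (11) would give $\bar R\ge1-\pi^2\nu(0)^2/B^2>1-c^2/3$. Hence $r\to0$.

If instead $q^2\nu(q)\to0$, then Theorem 4(2) applies to every $\nu_B$. We have reached the main result.

**Theorem 5.** Let $\nu$ satisfy (H2), and let the shear have density $\nu_B$.

1. If $\liminf_{|q|\to\infty}q^2\nu(q)>0$ and $B>B_0$, then incoherence is globally asymptotically stable for every $K>0$, every $\tau\ge0$ and every frequency density $g$.

2. If $q^2\nu(q)\to0$, then for every $B$, $K$ and $\tau$, and every $g$ sufficiently concentrated near $0$, all data sufficiently close to complete synchrony stay close to it for all time, in the sense of Theorem 4(2). For $B>\pi\nu(0)$, these solutions coexist with an asymptotically stable incoherent state.

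## 5. Examples

### 5.1 Lorentzian shear

Take $g=P_\delta(\cdot-\omega_0)$ and $\nu=P_\gamma(\cdot-q_0)$. Then (H1) holds, and (6) becomes

$$
\lambda+\delta+K\gamma-i(\omega_0+Kq_0)=\tfrac K2(1+\gamma-iq_0)e^{-\lambda\tau}.
$$

This is the characteristic equation of [10]. By Theorem 1, each interval of delays on which its roots lie in the left half-plane gives nonlinear stability under arbitrary small $L^1$ perturbations.

The inequality $\Gamma(\delta/K)<2$ reads

$$
(\delta+K\gamma)^2>\tfrac{K^2}4\big[(1+\gamma)^2+q_0^2\big].
$$

This is condition (P1) of [10], which there gives local stability of the reduced equation. By Theorem 3 it gives global stability of (2), and it does so for every $g=g_0*P_\delta$.

### 5.2 Gaussian shear

Let $\nu$ be centered Gaussian with standard deviation $B>\sqrt{\pi/2}$. For all $K,\tau,g$, a solution that does not decay has

$$
\limsup|r|\ge\sqrt{1-\pi/(2B^2)} .
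$$

For $B=5$ this bound exceeds $0.96$. By Theorem 5(2), such solutions exist for every $B$ when the frequencies are concentrated near $0$. This establishes the bistability reported in [4], and extends it to every delay.

Near the threshold, the formal expansion in [4] gives a coherent branch with $R^2\approx3.8(1-\pi\nu(0))$. Our lower bound behaves like $2(1-\pi\nu(0))$, which is of the same order.

### 5.3 Student and stable shear

Consider Student laws with $d$ degrees of freedom and symmetric stable laws of index $d$, at any scale. All are bounded Gaussian scale mixtures. For $d>1$ they satisfy $q^2\nu(q)\to0$.

For $d\le1$ they are scale mixtures of Lorentzians. In the stable case this follows from the complete monotonicity of $e^{-\sigma^d}$. In the Student case with $d<1$ it follows from

$$
(1+q^2)^{-a}=\frac{\sin\pi a}\pi\int_0^\infty\frac{x^{-a}\,dx}{1+x+q^2},\qquad a=\frac{d+1}2 .
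$$

Theorems 2–4 therefore classify both families, apart from the borderline $\pi\nu(0)=1$. Incoherence attracts all solutions for all $K,\tau,g$ **if and only if $d\le1$ and $\pi\nu(0)<1$.**

## 6. Conclusion

For the densities in (H2), two features of the shear distribution govern synchronization, uniformly in the coupling and the delay. The central value $\pi\nu(0)$ decides whether arbitrarily weak coherent states can occur. The tail constant $\lim\pi q^2\nu(q)$ decides whether nearly complete synchrony can occur. Both have critical value $1$. For wide distributions with heavy tails the two excluded ranges of $\limsup|r|$ overlap, and only incoherence remains.

We have not treated the borderline equalities, tails with $\liminf q^2\nu=0<\limsup q^2\nu$, or the direction of the Hopf bifurcations. The bound (11) and the width $B_0$ are not claimed to be optimal.

## Appendix

### A. Proof of Lemma 3

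Dietert [2] used the fact that, without shear, the coupling between Fourier modes is skew-symmetric after the $n$th mode is weighted by $1/n$. Shear destroys this symmetry. We recover it by treating $q$ as a spectral parameter with a positive operator weight.

Work in $X=L^2(\mathbb R;\ell^2(\mathbb N))$. Let $S$ be the right shift on $\ell^2(\mathbb N)$, and let $D$ be the self-adjoint operator $(Dx)_n=-\frac in\dot x_n$. For real $\omega$, define

$$
W=I-\tfrac12(hS+\bar hS^*),\qquad L=D-\omega+\tfrac i2(hS-\bar hS^*).
$$

Then $L$ is self-adjoint and $1-R\le W\le1+R$.

For $\mathrm{Im}\,q>0$, let $z_q(t)=Z(t,s;0,\omega+i\delta,q)$, extended by zero for $t<s$. This function decays exponentially after $t_1$, and $\sup|z_q|<1$. Hence $x=(z_q^n)_{n\ge1}$ belongs to $X$. Multiplying (3) by $-iz_q^{n-1}$ shows that $x$ lies in the domain of $D$ and that

$$
(qW+i\delta-L)x=\tfrac12(q+i)\,he_1.\tag{16}
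$$

Put $y_0=\delta/(1+R)$, and define

$$
H=W^{-1/2}LW^{-1/2}-i(\delta W^{-1}-y_0),\qquad Vu=W^{-1/2}(ue_1)\quad(u\in L^2(\mathbb R)).
$$

The operator $\delta W^{-1}-y_0$ is bounded and nonnegative, so $e^{-itH}$, $t\ge0$, is a contraction semigroup. By Sz.-Nagy's theorem [18, Ch. I, §8], it is the compression of a unitary group $e^{-it\tilde H}$ on a larger Hilbert space. Let $\Pi$ be the projection onto $X$. Taking Laplace transforms, we rewrite (16) as

$$
z_q=\tfrac12(q+i)\,V^*\Pi\,(q+iy_0-\tilde H)^{-1}Vh.\tag{17}
$$

We next compute the norm of $V$. With $\beta=h/(1+\sqrt{1-|h|^2})$, direct substitution gives

$$
W^{-1}e_1=\frac{2}{1+\sqrt{1-|h|^2}}\,(1,\beta,\beta^2,\dots).
$$

Therefore $\|V\|^2\le2/(1+\sqrt{1-R^2})$.

Since $\nu$ need not have a first moment, we insert a cutoff before integrating (17). For $y>0$ and $n>y+y_0$, partial fractions and the spectral theorem give

$$
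\int\nu(q)\,\frac{in}{q+in}\,\frac{q+i}{q+i+iy}\,z_{q+iy}\,dq=\tfrac12V^*\Pi F(\tilde H)Vh,\tag{18}
$$

where, for real $v$,

$$
F(v)=\frac{in}{\zeta+in}\big[\Phi(\zeta)-\Phi(-in)\big],\qquad\zeta=v-i(y+y_0).
$$

As $n\to\infty$ we have $\Phi(-in)\to0$, so $\limsup_n\|F\|_\infty\le\Gamma(y_0)$. Letting $n\to\infty$ and then $y\to0$, the left side of (18) converges pointwise in $t$ to $\int\nu z_q\,dq$. Fatou's lemma gives

$$
\Big\|\int\nu z_q\,dq\Big\|\le\frac{\Gamma(y_0)}{1+\sqrt{1-R^2}}\,\|h\|.
$$

By Poisson's formula, $\rho_s[h]$ is the average of $\int\nu z_q\,dq$ over $g_0(d\omega)$. Minkowski's inequality proves (a).

For (b), take $\delta=0$, so that $H$ is self-adjoint and $\tilde H=H$. Under (H1), the functions $F$ converge boundedly to $\Phi$, and (18) becomes

$$
\int\nu z_q\,dq=\tfrac12V^*\Phi(H)Vh .
$$

Put $H_0=D-\omega$ and $V_0u=ue_1$. We have

$$
(i-H)^{-1}=W^{1/2}(iW-L)^{-1}W^{1/2},\qquad\|(iW-L)-(i-H_0)\|\le2R .
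$$

Thus $\|(\pm i-H)^{-1}-(\pm i-H_0)^{-1}\|$ and $\|V-V_0\|$ are $O(R)$, uniformly in $h$ and $\omega$. Polynomials in $(\pm i-v)^{-1}$ are dense in $C_0(\mathbb R)$. Hence $\|\Phi(H)-\Phi(H_0)\|\to0$ uniformly as $R\to0$.

By (7), $V_0^*\Phi(H_0)V_0$ is convolution with $k(\sigma)e^{i\omega\sigma}1_{\sigma>0}$. Averaging over $g$ proves (b). ∎

### B. Proof of Theorem 4(2)

Choose $\kappa\in(0,1)$ and $C_0$ such that $\nu\le C_0P_1$ everywhere and $\nu\le\kappa P_1$ for large $|q|$. It suffices to treat small $E$. Put $\varepsilon=E^2$ and $Q=E^{-1/3}$. All implied constants depend only on $\nu$ and $\tau$.

**Step 1: moving the initial phases to zero.** For real $\omega$, write

$$
Z(t,0;z,\omega,q)=\frac{a_1z+a_0}{1-a_2z}.
$$

By Lemma 1, $a_2$ is holomorphic in $q$ and $|a_2|<1$ for $\mathrm{Im}\,q\ge0$. For real $q$ the map is an automorphism of the disc, so on $|z|=1$,

$$
|\partial_zZ|=\mathrm{Re}\,\frac{1+a_2z}{1-a_2z}.
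$$

The right side is a positive harmonic function of $q$. It equals $1$ at $q=i$, because (3) is linear there and $a_2=0$. A positive harmonic function dominates the Poisson integral of its boundary values, so $\int P_1(q)|\partial_zZ|\,dq\le1$.

Integrating over an arc gives

$$
\int\nu(q)\sup_{|\theta|\le\varepsilon}\big|Z(t,0;e^{i\theta},\omega,q)-Z(t,0;1,\omega,q)\big|\,dq\le2C_0\varepsilon .
$$

Consequently, uniformly in $t$,

$$
r(t)=\int_{|\omega|\le\varepsilon}\int Z(t,0;1,\omega,q)\,p\,dq\,d\omega+O(\varepsilon).\tag{19}
$$

**Step 2: estimates in a moving frame.** Let $\phi=0$ for $t\le0$ and $\dot\phi=\mathrm{Im}(he^{-i\phi})$ for $t>0$. Write

$$
he^{-i\phi}=1-\eta+i\beta,\qquad re^{-i\phi}=1-u+iv,
$$

so that $\eta,u\ge0$. At $t=0$ we have $\eta,|\beta|\le\varepsilon$. Assume that on $[0,T]$,

$$
\eta\le E,\qquad|\beta|\le E^{3/5}.\tag{20}
$$

For $|\omega|\le\varepsilon$ and real $q$, write $Z(t,0;1,\omega,q)=e^{i(\phi+\vartheta)}$ with $\vartheta(0)=0$. Then

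$$
\dot\vartheta=\omega-\beta(1-\cos\vartheta)-(1-\eta)\sin\vartheta+q\big[1-(1-\eta)\cos\vartheta-\beta\sin\vartheta\big].
$$

If $|q|\le Q$ and $|\vartheta|=2E^{2/3}$, this gives $\frac d{dt}|\vartheta|\le-E^{2/3}+o(E^{2/3})<0$. Hence $|\vartheta|\le2E^{2/3}$ for $|q|\le Q$.

For the remaining oscillators, use $d=Z(t,0;1,\omega,i)e^{-i\phi}-1$. It solves

$$
\dot d=(i\omega-i\beta-1)d+i\omega-\eta,\qquad d(0)=0,
$$

so $|d|\le E+\varepsilon$. Poisson's formula now yields

$$
\int_{|q|>Q}\nu\,(1-\cos\vartheta)\,dq\le\kappa\int P_1(1-\cos\vartheta)\,dq=-\kappa\,\mathrm{Re}\,d\le\kappa(E+\varepsilon).
$$

Since $\int_{|q|>Q}\nu\le E^{1/3}$, the Cauchy–Schwarz inequality gives $\int_{|q|>Q}\nu|\sin\vartheta|\,dq=O(E^{2/3})$. By (19) and the assumption on the history,

$$
u\le\kappa E+o(E),\qquad v=O(E^{2/3})\qquad\text{on }[-\tau,T].\tag{21}
$$

**Step 3: closing the estimates.** Put

$$
\Delta(t)=\phi(t)-\phi(t-\tau)=\int_{\max(t-\tau,0)}^t\beta\,dt'=O(E^{3/5}).
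$$

Then $1-\eta+i\beta=[1-u(t-\tau)+iv(t-\tau)]e^{-i\Delta}$. Its real and imaginary parts, with (21), give

$$
\eta\le\kappa E+o(E),\qquad\beta(t)+\int_{\max(t-\tau,0)}^t\beta\,dt'=O(E^{2/3}).
$$

The function $1+(1-e^{-\lambda\tau})/\lambda$ has no zero in $\mathrm{Re}\,\lambda\ge0$. Indeed, it equals $1+\tau$ at $\lambda=0$, and $|1+\lambda|>|e^{-\lambda\tau}|$ at every other such point. By the Paley–Wiener theorem, the Volterra equation for $\beta$ has an integrable resolvent. Thus $\beta=O(E^{2/3})$, uniformly in $T$.

For small $E$, both inequalities in (20) are therefore strict on $[0,T]$. By continuity they hold for all time, and (21) gives $|r|\ge1-u\ge1-E$. ∎

## References

1. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence*, Springer, 1984.
2. H. Dietert, Stability and bifurcation for the Kuramoto model, J. Math. Pures Appl. 105, 451 (2016).
3. B. Fernandez, D. Gérard-Varet, G. Giacomin, Landau damping in the Kuramoto model, Ann. Henri Poincaré 17, 1793 (2016).
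4. E. Montbrió, D. Pazó, Shear diversity prevents collective synchronization, Phys. Rev. Lett. 106, 254101 (2011).
5. D. Pazó, E. Montbrió, The Kuramoto model with distributed shear, arXiv:1109.4783.
6. E. Montbrió, D. Pazó, Collective synchronization in the presence of reactive coupling and shear diversity, arXiv:1109.4773.
7. M. K. S. Yeung, S. H. Strogatz, Time delay in the Kuramoto model of coupled oscillators, Phys. Rev. Lett. 82, 648 (1999).
8. D. Métivier, S. Gupta, Bifurcations in the time-delayed Kuramoto model of coupled oscillators: exact results, arXiv:1808.10436.
9. H. Shu, Asymptotic behavior of solutions to linear evolution equations with time delay via a spectral theory on Gelfand triples, arXiv:2603.28640.
10. B. Niu, J. Zhang, J. Wei, Multiple-parameter bifurcation analysis in a Kuramoto model with time delay and distributed shear, arXiv:1608.03394.
11. E. Ott, T. M. Antonsen, Low dimensional behavior of large systems of globally coupled oscillators, Chaos 18, 037113 (2008).
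12. S. A. Marvel, R. E. Mirollo, S. H. Strogatz, Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action, Chaos 19, 043104 (2009).
13. E. Ott, T. M. Antonsen, Long time evolution of phase oscillator systems, Chaos 19, 023117 (2009).
14. H. Dietert, B. Fernandez, The mathematics of asymptotic stability in the Kuramoto model, arXiv:1801.01309.
15. O. Omel'chenko, Periodic orbits in the Ott–Antonsen manifold, arXiv:2206.01481.
16. G. Zames, On the input-output stability of time-varying nonlinear feedback systems, Part I, IEEE Trans. Automat. Control 11, 228 (1966).
17. G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
18. B. Sz.-Nagy, C. Foias, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.
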